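# Naively Haar null sets in every uncountable Polish group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that every uncountable Polish group contains a naively Haar null set that is not Haar null. This removes commutativity from a theorem of Elekes and Vidnyánszky and settles the first part of Fremlin's Problem FC for all Polish groups. We also show that the Haar null ideal fails the countable chain condition in every non-locally compact Polish group, and that every uncountable abelian Polish group is a countable union of naively Haar null sets.

## 1. Introduction

Borel measures are identified with their completions. A subset $X$ of a Polish group $G$ is *naively Haar null* if some Borel probability measure $\mu$, called a *witness*, satisfies $\mu(gXh)=0$ for all $g,h\in G$. It is *Haar null* if it is contained in a universally measurable naively Haar null set. The first part of Fremlin's Problem FC asks whether these notions agree.

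### Previous results

Dougherty [Do] observed that the notions differ in groups of the form $G\times G$ under the Continuum Hypothesis (CH). Elekes and Steprāns [ES] separated them in $\mathbb R^n$ in ZFC.

The strongest previous results I know are those of Elekes and Vidnyánszky [EV]; see also the survey [EN]. They separate the notions in all uncountable abelian Polish groups, and in locally compact Polish groups that have an uncountable analytic normal subgroup of uncountable index. They also remark that their argument extends to non-locally compact groups with a two-sided invariant metric. These results do not cover $SO(3)$, $S_\infty$, $\mathrm{Homeo}[0,1]$ or the unitary group of $\ell^2$. The general case is [EV, Question 5.1].

### New results

All results are proved in ZFC.

**Theorem A.** *Every uncountable Polish group contains a naively Haar null set that is not Haar null.*

The hypothesis is optimal, since in a countable group only the empty set is naively Haar null.

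The proof also gives the following theorem, which Solecki [So] proved for groups with a two-sided invariant metric.

**Theorem B.** *Every non-locally compact Polish group contains continuum many pairwise disjoint Borel sets that are not Haar null.*

For abelian groups, and somewhat more generally, the conclusion of Theorem A can be strengthened.

**Theorem C.** *Let $G$ be a Polish group with uncountable centre.*

1. *$G$ is a countable union of naively Haar null sets.*
2. *There are two naively Haar null sets whose union is not naively Haar null.*

Part 1 answers [EV, Question 5.5]. For abelian groups both parts were known under CH, by Doležal, Rmoutil, Vejnar and Vlasák [DRVV, §3]. I do not know whether Theorem C holds for all uncountable Polish groups.

## 2. Conventions and quoted results

A *translate* of a set or measure is its image under a map $x\mapsto gxh$. We write $\mathfrak b$ and $\mathfrak d$ for the least sizes of an unbounded and of a cofinal family in $\omega^\omega$ under eventual domination. We write $\operatorname{non}(\mathcal N)$ for the least size of a non-null set, which is the same for all atomless Borel probability measures on Polish spaces.

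We use the following known facts.

**(F1)** (Christensen, Mycielski; see [EN, §3].) The Haar null sets form a $\sigma$-ideal. In a locally compact Polish group they are exactly the sets of Haar measure zero.

**(F2)** (Mycielski; see [Ke, 19.1] and [My].) Let $Q$ be a nonempty Polish space and $R\subseteq Q^b$. Call a set *$R$-free* if no tuple of its distinct points lies in $R$. If $Q$ is perfect and $R$ is meagre, there is an $R$-free Cantor set. If $\lambda$ is an atomless Borel probability measure and $\lambda^b(R)=0$, every Borel set of positive measure has an $R$-free subset of size $\mathfrak c$.

**(F3)** (van Dantzig, Gleason–Yamabe; see [Ta].) A totally disconnected locally compact group has an open profinite subgroup. For every identity neighbourhood $U$ in a locally compact group, there are an open subgroup $H$ and a compact normal subgroup $N\subseteq U$ of $H$ such that $H/N$ is a Lie group.

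**(F4)** There is a subset of $2^\omega$ of size $\max(\mathfrak b,\operatorname{non}(\mathcal N))$ that is *universally null*, that is, null for every finite atomless Borel measure. For $\operatorname{non}(\mathcal N)$ this is due to Grzegorek [Gr]. For $\mathfrak b$, apply Recław's theorem [Re], that a set well-ordered by a Borel relation is universally null, to a $\mathfrak b$-sequence strictly increasing under eventual domination.

**(F5)** A Polish group is complete in its two-sided uniformity. The compact subsets of a Polish space have an inclusion-cofinal subfamily of size at most $\mathfrak d$.

## 3. Theorem A for locally compact groups

As in [ES] and [EV], we choose points from perfect sets by transfinite recursion. The following counting lemma replaces the normal subgroup used in [EV].

**Lemma 3.1.** *Let $\lambda$ be an atomless Borel probability measure on a Polish space $Q$. Let $a$ be a positive integer, and let $N_m>1$ satisfy $\sum_m 1/N_m<\infty$. For each $m$, fix a Borel partition of $Q$ into at most $N_m^a$ cells, and a family $\Omega_m$ of at most $N_m^a$ unions of cells, each of measure at most $N_m^{-2}$.*

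*Call $Z\subseteq Q$ thin if, for all large $m$, it lies in a member of $\Omega_m$. Then some set of outer measure $1$ meets every thin set in at most $a$ points.*

*Proof.* For a sequence $\bar x$ in $Q$, possibly empty, let $\Omega_m(\bar x)$ consist of the members of $\Omega_m$ that contain all its terms. For $\bar x$ of length at most $a$, put
$$S_m(\bar x)=\{y:\ |\Omega_m(\bar x,y)|>|\Omega_m(\bar x)|/N_m\}.$$
Since $\int|\Omega_m(\bar x,y)|\,d\lambda(y)\le|\Omega_m(\bar x)|N_m^{-2}$, we have $\lambda(S_m(\bar x))\le 1/N_m$.

If $x_0,\dots,x_a$ lie in one member of $\Omega_m$, then
$$x_i\in S_m(x_0,\dots,x_{i-1})\quad\text{for some }i\le a.\tag{1}$$
Otherwise we would have $1\le|\Omega_m(x_0,\dots,x_a)|\le N_m^aN_m^{-a-1}<1$.

The set $S_m(\bar x)$ depends only on the cells containing the terms of $\bar x$. So for each $m$ there are at most $(a+1)N_m^{a^2}$ such sets. Put $b=a^2+1$. The $b$-tuples whose terms all lie in one of these sets have total measure at most $(a+1)/N_m$. By Borel–Cantelli, the set $R$ of tuples for which this happens for infinitely many $m$ is null.

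Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$ and let
$$S(\bar x)=\{y:\{m:y\in S_m(\bar x)\}\in\mathcal U\}.$$
An $R$-free set meets each $S(\bar x)$ in fewer than $b$ points. By (F2), fewer than $\mathfrak c$ of the sets $S(\bar x)$ cannot cover a Borel set of positive measure.

Enumerate the Borel sets of positive measure as $(B_\xi)_{\xi<\mathfrak c}$. Recursively choose $x_\xi\in B_\xi$ outside every $S(\bar x)$ for which $\bar x$ consists of earlier points. The chosen points form a set of outer measure $1$.

Suppose $a+1$ of them lie in a thin set, and list them in the order in which they were chosen. Then (1) holds for all large $m$, and hence holds with a fixed $i$ for $\mathcal U$-many $m$. This contradicts the construction. ∎

Now let $G$ be an uncountable locally compact Polish group.

**A quotient.** There are an open subgroup $H$ and a continuous open surjective homomorphism $\theta:H\to L$ with compact kernel, where $L$ is either an infinite metrizable profinite group or a connected Lie group of positive dimension. For totally disconnected $G$ this is van Dantzig's theorem. Otherwise, apply (F3) with $U$ omitting a point of the identity component of $G$, and pass to the identity component of $H/N$.

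Let $\lambda$ be a left Haar measure on $L$. There are a compatible metric on $L$, a positive integer $k$ and decreasing positive numbers $\varepsilon_m\le2^{-m}$ such that:

- multiplication is Lipschitz on compact sets;
- balls of radius $r\le1$ have measure $O(r)$;
- every compact set is covered by $O(\varepsilon_m^{-k})$ sets of diameter at most $\varepsilon_m$.

In the Lie case take a left-invariant Riemannian metric, $k=\dim L$ and $\varepsilon_m=2^{-m}$. In the profinite case take open normal subgroups $L=L_0\supsetneq L_1\supsetneq\cdots$ with trivial intersection, $k=1$, $\varepsilon_m=[L:L_m]^{-1}$ and $d(x,y)=\inf\{\varepsilon_m:x^{-1}y\in L_m\}$.

**A Cantor set.** Let $(r_i,r_i')_{i<\omega}$ list the pairs from a countable dense subset of $G$. On the clopen set $O_i=r_i^{-1}H(r_i')^{-1}$ define $\theta_i(x)=\theta(r_ixr_i')$. These maps are continuous and open, so their fibres are nowhere dense.

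We can therefore build a Cantor scheme of nonempty open sets $U_s\subseteq G$, with the usual shrinking and disjointness conditions, such that for $i<n$ the sets $\theta_i(U_s\cap O_i)$ with $|s|=n$ are pairwise disjoint and have diameter at most $\varepsilon_{2^n}$. Let $C$ be the resulting Cantor set. Then $\theta_i$ is injective on $C\cap O_i$. Its compact image $C_i$ is covered by $O(m)$ sets of diameter at most $\varepsilon_m$.

**Thinness.** Fix a compact identity neighbourhood $Q\subseteq L$ and normalize $\lambda(Q)=1$. Partition $Q$ into $O(\varepsilon_m^{-k})$ Borel cells of diameter at most $\varepsilon_m$. Put $N_m=\varepsilon_m^{-1/3}$ and $a=6k+2$. Write $L$ as an increasing union of compact sets $M_j$.

Fix $i,j$. Let $\kappa$ be a Lipschitz constant for $(u,w,v)\mapsto uwv$ on $M_j\times C_i\times M_j$ with the maximum metric. Choose an $\varepsilon_m$-net in $M_j$ of size $O(\varepsilon_m^{-k})$. For each pair $u',v'$ in the net, form a *tube*: the union of the cells that contain a point within $\kappa\varepsilon_m$ of $u'C_iv'$.

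Every set $Q\cap uC_iv$ with $u,v\in M_j$ lies in a tube. There are $O(\varepsilon_m^{-2k})$ tubes, each of measure $O(m\varepsilon_m)$. Thus for large $m$ there are at most $N_m^{a-1}$ tubes, each of measure at most $N_m^{-2}$.

Enumerate the pairs $(i,j)$. Let $\Omega_m$ consist of the tubes of those pairs, among the first $\lfloor N_m\rfloor$, for which both bounds hold at $m$. After we discard finitely many $m$, Lemma 3.1 applies, and every set $Q\cap uC_iv$ is thin. We obtain a non-null $X_0\subseteq Q$ that meets every $uC_iv$ in at most $a$ points.

**Conclusion.** Put $X=\theta^{-1}(X_0)$. By the quotient formula for Haar measure, $X$ does not have Haar measure zero. So it is not Haar null, by (F1).

Given $g,h\in G$, choose $i$ with $g=g_1r_i$ and $h=r_i'h_1$ for some $g_1,h_1\in H$. If $x\in C$ and $gxh\in X$, then $x\in O_i$ and $\theta(g_1)\theta_i(x)\theta(h_1)\in X_0$. At most $a$ points $x$ satisfy this. Hence any atomless probability measure on $C$ witnesses that $X$ is naively Haar null. ∎

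## 4. A witness measure for non-locally compact groups

In Sections 4–6, $G$ is a non-locally compact Polish group.

The plan is as follows. In this section we fix one witness and construct, for each compact $K$, a set that defeats all measures on $K$. We must then translate $\mathfrak d$ such sets so that their union keeps the same witness. Section 5 supplies the translations, and Section 6 chooses among them.

Fix a complete compatible metric $d$ on $G$. We choose elements $c_n\ne1$ recursively, writing $c_p=c_0^{p_0}\cdots c_{n-1}^{p_{n-1}}$ for a binary word $p$ of length $n$. Let $\delta_n$ be the least distance between the points $c_p$ for different words of length $n$, with $\delta_0=1$. Choose $c_n\neq1$ with $d(c_p,c_pc_n)<\delta_n/4$ for all these $p$.

Then $0<\delta_{n+1}<\delta_n/4$. The limit $\varphi(s)=\lim_n c_{s|n}$ exists for $s\in2^\omega$ and lies within $\delta_n/3$ of $c_{s|n}$. So $\varphi$ is a continuous injection. For words $p,q$ of equal length and $u\in2^\omega$,
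$$\varphi(qu)=c_qc_p^{-1}\varphi(pu).\tag{2}$$

Let $\mu$ be the image of the coin-tossing measure under $\varphi$. Call a set *negligible* if it is null for every translate of $\mu$. Negligible sets are naively Haar null, and they form a translation-invariant $\sigma$-ideal.

**Lemma 4.1.** *Let $B\subseteq G$ be Borel and let $f$ be a Borel map from $B$ to a Polish space. Suppose that $X\subseteq B$ is not negligible but meets every fibre of $f$ in a negligible set. Then there are a translate $\mu'$ of $\mu$, an element $\gamma\in G$ and a set $Z\subseteq X$ that is not $\mu'$-null, such that:*

1. *$\gamma x\in B$ and $f(\gamma x)\neq f(x)$ for all $x\in Z$;*
2. *the maps $x\mapsto f(x)$ and $x\mapsto f(\gamma x)$ on $Z$ have $\mu'$-null fibres.*

*Proof.* Choose $\psi=g\varphi(\cdot)h$ such that $\psi^{-1}(X)$ is not null, and let $\mu'$ be the corresponding translate of $\mu$. Put $F=f\circ\psi$ on $\psi^{-1}(B)$. Remove from $\psi^{-1}(B)$ the countably many fibres of $F$ of positive measure, and call the remaining Borel set $E$. Then $\psi^{-1}(X)\setminus E$ is null.

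For words $p,q$ of equal length let
$$E_{p,q}=\{pu:\ pu,qu\in E,\ F(pu)\ne F(qu)\},\qquad E'=E\setminus\bigcup_{p,q}E_{p,q}.$$
Two points of $E'$ that differ in finitely many coordinates have the same image under $F$. So for each Borel $J$, the sets $E'\cap F^{-1}(J)$ and $E'\setminus F^{-1}(J)$ have disjoint saturations under finite changes. By the zero–one law, one of them is null. Hence $F$ is almost everywhere constant on $E'$. Its fibres there are null, so $E'$ is null.

Therefore some $\psi^{-1}(X)\cap E_{p,q}$ is not null. Let $Z$ be its image under $\psi$, and put $\gamma=gc_qc_p^{-1}g^{-1}$. By (2), $\gamma\psi(pu)=\psi(qu)$. Both assertions follow, since $pu\mapsto qu$ preserves measure and $F$ has null fibres on $E$. ∎

The next lemma uses an idea of [EV]: take a non-null graph over a Cantor set of translations.

**Lemma 4.2.** *For each nonempty compact $K\subseteq G$ there is a nonempty, relatively compact, negligible set $Y_K$ with the following property. If $U\supseteq Y_K$ is universally measurable and $\nu$ is a Borel probability measure with $\nu(K)>0$, then some translate of $U$ has positive $\nu$-measure.*

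*Proof.* Consider the quadruples $(t_1,t_2,t_3,t_4)$ such that $t_1K\cap t_2K\ne\emptyset$, or $x_1x_2^{-1}=x_3x_4^{-1}$ for some $x_i\in t_iK$. They form a closed set whose sections in the variable $t_1$ are compact. This set is therefore nowhere dense. By (F2), take a Cantor set $T$ that is free for it. Then $(t,k)\mapsto tk$ is a homeomorphism of $T\times K$ onto $TK$. Put $f(tk)=t$.

Enumerate the compact subsets of $T\times K$ with uncountable projection to $T$ as $(R_\xi)_{\xi<\mathfrak c}$. Recursively choose $(t_\xi,k_\xi)\in R_\xi$ with the $t_\xi$ distinct. Let $Y_K=\{t_\xi k_\xi:\xi<\mathfrak c\}$.

This set meets each fibre of $f$ at most once. If it were not negligible, Lemma 4.1 would give $x,x',\gamma$ with $f(x),f(\gamma x),f(x'),f(\gamma x')$ all distinct. Since $(\gamma x)x^{-1}=(\gamma x')(x')^{-1}$, this contradicts the choice of $T$.

Let $\sigma$ be an atomless probability measure on $T$. The set $\{(t,k)\in T\times K:tk\notin U\}$ is universally measurable and contains no $R_\xi$. By inner regularity it is $(\sigma\times\nu)$-null. Fubini's theorem gives $t$ with $\nu(t^{-1}U)\ge\nu(K)$. ∎

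## 5. Encoding a sequence in a translate

We show that any compact set can be translated so that all its points encode a prescribed, rapidly growing sequence. Coding by separated sets is in the spirit of [So]. Since we have no invariant metric, we alternate between left and right translations. Each step announces the scale at which the next step must be read.

Choose finite symmetric sets $D_n\ni1$ with $D_n^2\subseteq D_{n+1}$ such that $D=\bigcup_nD_n$ is dense. Choose a base $(V_n)$ of symmetric open identity neighbourhoods such that
$$cV_n^6c^{-1}\subseteq V_{n-1}\qquad(n\ge1,\ c\in D_n),\tag{3}$$
$$V_n\cap D\not\subseteq FV_{n+1}\qquad\text{for every finite }F\subseteq G.\tag{4}$$
To arrange (4), note that $V_n$ is not totally bounded in the left uniformity. Otherwise, being symmetric, it would be totally bounded in the two-sided uniformity and so have compact closure. Thus we can choose $V_{n+1}$ with $V_n\not\subseteq FV_{n+1}^2$ for all finite $F$, which implies (4).

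For $x\in G$ define
$$\ell_x(m)=\min\{n>m:\ x\in D_nV_m\}.$$
This is nondecreasing in $m$. For fixed $m$, it is Borel in $x$ and bounded on compact sets. Moreover,
$$\ell_{xy}(m)\le\ell_x(\ell_y(m+1))+1.\tag{5}$$
Indeed, put $n=\ell_y(m+1)$ and $n'=\ell_x(n)$. By (3),
$$xy\in D_{n'}V_nD_nV_{m+1}\subseteq D_{n'}D_nV_{n-1}V_{m+1}\subseteq D_{n'+1}V_m.$$

**Proposition 5.1.** *There are Borel sets $P_n\subseteq G$ and Borel maps $\Lambda_n:P_n\to\omega^\omega$, for $n\ge1$, with the following property. For every compact $K$ there is a strictly increasing $\beta:\omega\to\omega$ such that, whenever*
$$n_0\ge\beta(0),\qquad n_{j+1}\ge\beta(n_j)\quad(j<\omega),$$
*there is a translate of $K$ all of whose points $x$ satisfy:*

- **(a)** *$x\in P_{n_0}$ and $\Lambda_{n_0}(x)=(n_j)_{j<\omega}$;*
- **(b)** *$\ell_x(n_j)\le n_{j+3}$ and $\ell_{x^{-1}}(n_j)\le n_{j+3}$ for every $j$;*
- **(c)** *$\ell_x(\beta(n_j))\ge n_{j+1}-1$ for every even $j$.*

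*Proof.* **Blocks.** Fix $n\ge1$. Call a triple $(F,r,e)$ *$n$-admissible* if $F\subseteq D$ is finite and nonempty, $r\ge0$ and $e\ge1$ are integers, and $cV_{n-1}c^{-1}\subseteq V_{r+1}$ for all $c\in F$.

Enumerate these triples. For each in turn choose $u=u(n,F,r,e)\in V_r\cap D$ so that the *$n$-block* $uFV_n^3$ is disjoint from $D_eV_n^3$ and from all earlier $n$-blocks. This is possible because the set to be avoided has the form $F'V_n^3$ with $F'$ finite. Every bad choice of $u$ therefore lies in
$$F'V_{n-1}F^{-1}\subseteq F'F^{-1}V_{r+1},$$
and (4) provides a good choice. Attach the pair $(u,e)$ to the block.

**Decoding.** Given $n$ and $x$, start with $n_0=n$ and $x_0=x$. If $x_j$ lies in an $n_j$-block with attached pair $(u,e)$, put
$$n_{j+1}=e,\qquad x_{j+1}=x_j^{-1}u.$$
Otherwise stop. Let $P_n$ be the set of $x$ for which the process never stops, and let $\Lambda_n(x)=(n_j)_j$. These sets and maps are Borel.

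**Choice of $\beta$.** Enlarge $K$ so that it is nonempty and symmetric. For each $n$ choose a finite $F_n\subseteq D\cap KV_n$ with $K\subseteq F_nV_n$. For $n\ge2$ and $c\in F_n$ we have $cV_{n-1}c^{-1}\subseteq kV_{n-2}k^{-1}$ for some $k\in K$. By compactness of $K$, there is thus a strictly increasing $\alpha:\omega\to\omega$ with $\alpha(m)\ge m+4$ such that:

- $(F_n,r,e)$ is $n$-admissible whenever $n\ge\alpha(r)$ and $e\ge1$;
- $D_{\alpha(m)-2}$ contains $F_m$ and every $u(n,F_n,r,e)$ that is defined with $n,r,e\le m$.

In particular, $\ell_k(m)\le\alpha(m)-2$ for $k\in K$. Put $\beta=\alpha\circ\alpha$.

**The translate.** Given $(n_j)$, let $r_0=\alpha(0)$ and $r_{j+1}=\alpha(n_j)$. Then $n_j\ge\alpha(r_j)$, so we may define
$$u_j=u(n_j,F_{n_j},r_j,n_{j+1})\in V_{r_j}\cap D_{r_{j+2}-2}.$$
For $i\le j$ of the same parity, put $p_{i,j}=u_iu_{i+2}\cdots u_{j-2}$, with $p_{i,i}=1$. Induction gives $p_{i,j}\in D_{r_j-1}\cap V_{r_i}^2$. For $j'\ge j$ of the same parity, it follows that
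$$p_{i,j'}\in p_{i,j}V_{r_j}^2\subseteq V_{r_j-1}p_{i,j}.$$
So these products are both left and right Cauchy, and they converge by (F5). Write $t_i=u_iu_{i+2}u_{i+4}\cdots$. Then $t_j\in V_{r_j}^3$ and $t_i=p_{i,j}t_j$. By (3), $t_i^{\pm1}\in D_{r_j}V_{r_j-1}$, so
$$\ell_{t_i^{\pm1}}(r_j-1)=r_j\qquad(j\ge i,\ j\equiv i\bmod 2).\tag{6}$$
We claim that $t_0Kt_1^{-1}$ is the required translate. Fix $k\in K$ and let $x=t_0kt_1^{-1}$.

**Proof of (a).** Put $x_j=t_jk^{(-1)^j}t_{j+1}^{-1}$. Then $x_0=x$ and $x_{j+1}=x_j^{-1}u_j$. Since $F_{n_j}\subseteq D_{r_{j+2}}$, (3) gives
$$x_j\in u_jV_{r_{j+2}}^3F_{n_j}V_{n_j}V_{r_{j+1}}^3\subseteq u_jF_{n_j}V_{n_j}^3.$$
The last set is an $n_j$-block with attached pair $(u_j,n_{j+1})$. This proves (a). It also shows that
$$x_j\notin D_{n_{j+1}}V_{n_j}.\tag{7}$$

**Proof of (b).** Let $i\in\{j+1,j+2\}$ be odd. Since $n_j+2\le r_i-1$, (5) and (6) give
$$\ell_{kt_1^{-1}}(n_j+1)\le\ell_k(r_i)+1\le n_i\le r_{i+1}-1.$$
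Applying them again gives $\ell_x(n_j)\le r_{i+1}+1\le n_{j+3}$. For $x^{-1}=t_1k^{-1}t_0^{-1}$, use the same argument with $i$ even.

**Proof of (c).** Let $j$ be even and put $N=n_{j+1}-2$. Then $N>r_{j+1}$, and both $p_{0,j}$ and $p_{1,j+1}$ lie in $D_{r_{j+1}}$. If $x\in D_NV_{r_{j+1}}$, then
$$x_j=p_{0,j}^{-1}\,x\,p_{1,j+1}\in D_N^3V_{r_{j+1}-1}\subseteq D_{n_{j+1}}V_{n_j},$$
contrary to (7). Hence $\ell_x(\beta(n_j))\ge\ell_x(r_{j+1})>N$. ∎

For $z\in2^\omega$, let $P_{n,z}$ be the Borel set of those $x\in P_n$ for which $\Lambda_n(x)\equiv z\pmod 2$ coordinatewise.

**Proof of Theorem B.** By Proposition 5.1(a), for each $z$ the set $\bigcup_nP_{n,z}$ contains a translate of every compact set. It is therefore not Haar null. By (F1), some $P_{n(z),z}$ is not Haar null. As $\mathfrak c$ has uncountable cofinality, $n(z)$ takes some value $n$ for continuum many $z$. The corresponding sets $P_{n,z}$ are pairwise disjoint. ∎

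## 6. Theorem A for non-locally compact groups

We will sort the sets $Y_K$ into at most $\max(\mathfrak b,\operatorname{non}(\mathcal N))$ types. Different types will be separated by labels from a universally null set. Sets of the same type will be separated by the growth of the functions $\ell_x$.

### Types and chains

A *type* is a pair $\tau=(\pi,\rho)$ of functions $\omega\to\omega$, with $\pi$ strictly increasing. Let $\pi^+(m)$ be the least value of $\pi$ greater than $m$.

A *chain* of type $\tau$ is a sequence $A=(0=i_0<i_1<\cdots)$ with $\rho(i_{k+1})=i_k$ for all $k$. The chains of a given type form a closed subset of $\omega^\omega$. For $k\geq1$ put
$$a_k=\pi(i_k),\qquad b_k=\pi(i_k+1)=\pi^+(a_k),$$
so that $a_k<b_k\le a_{k+1}$.

Two chains of the same type that share a term agree up to that term. So distinct chains $A,A'$ of the same type share only finitely many terms. For all large $k$ and all $l\ge 1$, we then have
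$$b_k\le a_l'\quad\text{or}\quad b_l'\le a_k.\tag{8}$$

Suppressing the type from the notation, let $B_A$ be the set of $x\in G$ such that, for all $k\ge1$,
$$\ell_{x^{\pm1}}(a_k+1)<b_k\qquad\text{and}\qquad\ell_x(b_k)>a_{k+1}.\tag{9}$$
If $x\in B_A$ and $i\ge i_1$, then $i$ is a term of $A$ exactly when $\ell_x(\pi(i)+1)<\pi(i+1)$. Thus, for a fixed type, the sets $B_A$ are pairwise disjoint.

The relation $x\in B_A$ is Borel in $(x,A)$. By the Lusin–Souslin theorem [Ke, 15.1], the set $B^\tau=\bigcup_AB_A$ is Borel, and so is the map $f^\tau$ that sends each point of $B_A$ to $A$.

**Lemma 6.1.** *For every compact $K$ there is a strictly increasing $g:\omega\to\omega$ with the following property. Let $A$ be a chain of any type, with $a_1\ge g(0)$ and $b_k\ge g(a_k)$ for all $k\ge1$. Then for every $z\in2^\omega$ there is $n$ such that $B_A\cap P_{n,z}$ contains a translate of $K$.*

*Proof.* Take $\beta$ from Proposition 5.1, and let $g$ be the fifth iterate of $m\mapsto\beta(m)+3$. Define $(n_j)$ by requiring $n_j\equiv z(j)\pmod2$ together with
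$$n_0\in\{\beta(0),\beta(0)+1\},\qquad n_{4k-3}\in\{a_k+2,a_k+3\}\quad(k\ge1),$$
and $n_j\in\{\beta(n_{j-1}),\beta(n_{j-1})+1\}$ for all other $j$.

Then $\beta(n_0)\le a_1$ and $n_{4k}<\beta(n_{4k})\le g(a_k)\le b_k\le a_{k+1}$. So Proposition 5.1 applies. The resulting translate lies in $P_{n_0,z}$, and its points satisfy
$$\ell_{x^{\pm1}}(a_k+1)\le n_{4k}<b_k,\qquad\ell_x(b_k)\ge n_{4k+1}-1>a_{k+1}.\qquad∎$$

A *growth family* is a nonempty set $\mathcal F$ of nondecreasing functions $h:\omega\to\omega$ with $h(m)>m$ for all $m$, closed under composition. Let $G_{\mathcal F}$ be the set of $x$ such that some member of $\mathcal F$ bounds both $\ell_x$ and $\ell_{x^{-1}}$. An eventual bound suffices, since iterating it takes care of finitely many exceptions. By (5), $G_{\mathcal F}$ is a subgroup of $G$.

**Lemma 6.2.** *Let $A\ne A'$ be chains of type $(\pi,\rho)$, and let $\mathcal F$ be a growth family containing $\pi^+$. Let $x\in B_A$ and $y\in B_{A'}$. If $x^{-1}y\in G_{\mathcal F}$ or $yx^{-1}\in G_{\mathcal F}$, then $x\in G_{\mathcal F}$.*

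*Proof.* It suffices to find $h\in\mathcal F$ with $b_{k+1}\le h(b_k)$ for all large $k$. Indeed, for large $k$ and $b_{k-1}\le m<b_k$, (9) then gives $\ell_{x^{\pm1}}(m)\le b_{k+1}\le h(h(m))$. Since $b_{k+1}=\pi^+(a_{k+1})$, it is enough to bound $a_{k+1}$ in this way. Let $k$ be large.

*Case 1: $x^{-1}y\in G_{\mathcal F}$.* By (5), there is $\chi\in\mathcal F$ such that for all $m$,
$$\ell_x(m)\le\ell_y(\chi(m))+1,\qquad\ell_y(m)\le\ell_x(\chi(m))+1.$$
Choose $l$ with $a_l'<\chi(b_k)\le a_{l+1}'$. By (9),
$$a_{k+1}<\ell_x(b_k)\le\ell_y(a_{l+1}')+1\le b_{l+1}'.$$
So (8) gives $b_{k+1}\le a_{l+1}'$. If $\chi(b_l')\le a_{k+1}$, we would similarly obtain
$$a_{l+1}'<\ell_y(b_l')\le\ell_x(a_{k+1})+1\le b_{k+1},$$
a contradiction. Therefore $a_{k+1}<\chi(b_l')\le(\chi\circ\pi^+\circ\chi)(b_k)$.

*Case 2: $yx^{-1}\in G_{\mathcal F}$.* By (5), there is $\chi\in\mathcal F$ such that for all $m$,
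$$\ell_x(m)\le\chi(\ell_y(m+1)),\qquad\ell_y(m)\le\chi(\ell_x(m+1)).$$
Choose $l$ with $a_l'<b_k\le a_{l+1}'$. By (8), $b_l'\le a_k$. Now (9) gives
$$a_{k+1}<\ell_x(b_k)\le\chi(b_{l+1}'),\qquad a_{l+1}'<\ell_y(b_l')\le\chi(b_k).$$
Again $a_{k+1}<(\chi\circ\pi^+\circ\chi)(b_k)$. ∎

**Lemma 6.3.** *There is a set $\mathcal T$ of at most $\max(\mathfrak b,\operatorname{non}(\mathcal N))$ types with the following property. For every strictly increasing $g$ there is $(\pi,\rho)\in\mathcal T$ such that $\rho$ takes every value in $\omega$ infinitely often on*
$$S(g,\pi)=\{i:\pi(i+1)\ge g(\pi(i))\}.$$

*Proof.* Let $\Pi$ be an unbounded family of $\mathfrak b$ strictly increasing functions. Give $\omega^\omega$ the product of the distributions $\Pr(n)=2^{-n-1}$, and let $\mathcal R\subseteq\omega^\omega$ be a non-null set of size $\operatorname{non}(\mathcal N)$. Put $\mathcal T=\Pi\times\mathcal R$.

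If $S(g,\pi)$ is finite, then $\pi(i)\le g^i(i)$ for all large $i$, where $g^i$ denotes the $i$-th iterate. So $S(g,\pi)$ is infinite for some $\pi\in\Pi$. Almost every $\rho$ takes every value infinitely often on this set, and hence some $\rho\in\mathcal R$ does. ∎

### The construction

By (F4), choose distinct labels $z_\tau\in2^\omega$, for $\tau\in\mathcal T$, that form a universally null set. Let $(K_\xi)_{\xi<\mathfrak d}$ be a cofinal family of nonempty compact subsets of $G$.

For each $\xi$, apply Lemma 6.1 to the closure of $Y_{K_\xi}$ to get a function $g_\xi$. Then apply Lemma 6.3 to $g_\xi$ to get a type $\tau_\xi=(\pi_\xi,\rho_\xi)$.

We recursively choose a chain $A_\xi$ of type $\tau_\xi$ and a translate $X_\xi$ of $Y_{K_\xi}$. At stage $\xi$, let $\mathcal F_\xi$ be the growth family generated by $\pi_\xi^+$ and the functions
$$m\mapsto\max\{\ell_x(m):x\in X_\eta\cup X_\eta^{-1}\}\qquad(\eta<\xi).$$
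These maxima exist because each $X_\eta$ is relatively compact. Put $G_\xi=G_{\mathcal F_\xi}$. This subgroup contains every earlier $X_\eta$.

Since $|\mathcal F_\xi|<\mathfrak d$, some $w\in\omega^\omega$ is not eventually dominated by any of the functions $k\mapsto h^k(k)$ with $h\in\mathcal F_\xi$. By the choice of $\tau_\xi$, there is a chain $A_\xi=(i_k)$ of this type with
$$i_k\in S(g_\xi,\pi_\xi),\qquad i_k\ge\max(w(k),g_\xi(0))\qquad(k\ge1).$$
We claim that
$$B_{A_\xi}\cap G_\xi=\emptyset.\tag{10}$$
Otherwise the second inequality in (9) gives $h\in\mathcal F_\xi$ with $b_{k+1}\le h(b_k)$ for all $k\geq1$. Then $w(k)\le b_k\le h^k(k)$ for all large $k$, a contradiction.

By Lemma 6.1, choose an integer $n(\xi)$ and a translate $X_\xi$ of $Y_{K_\xi}$ with
$$X_\xi\subseteq B_{A_\xi}\cap P_{n(\xi),\,z_{\tau_\xi}}.$$
This completes the recursion. Put $X=\bigcup_{\xi<\mathfrak d}X_\xi$.

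### Verification

**Step 1: $X$ is not Haar null.** Let $U\supseteq X$ be universally measurable, and let $\nu$ be a Borel probability measure. Some $K_\xi$ has positive $\nu$-measure, and a translate of $U$ contains $Y_{K_\xi}$. By Lemma 4.2, some translate of $U$ has positive $\nu$-measure.

**Step 2: for each type $\tau$, the set $X^\tau=\bigcup\{X_\xi:\tau_\xi=\tau\}$ is negligible.** Suppose it is not. By (10), the chains $A_\xi$ with $\tau_\xi=\tau$ are distinct. So each fibre of $f=f^\tau$ meets $X^\tau$ in the empty set or in a single $X_\xi$, which is negligible. Apply Lemma 4.1 to obtain $\mu'$, $\gamma$ and $Z\subseteq X^\tau$.

Let $\delta\le\mathfrak d$ be least such that $Z'=Z\cap\bigcup_{\xi<\delta}X_\xi$ is not $\mu'$-null. Since $x\mapsto f(\gamma x)$ has null fibres, there are $x,x'\in Z'$ with $f(\gamma x)\ne f(\gamma x')$.

Choose $\eta<\delta$ with $x,x'\in\bigcup_{\zeta\le\eta}X_\zeta$. This union meets $Z$ in a $\mu'$-null set, by the minimality of $\delta$ and the negligibility of $X_\eta$. So there is $x''\in Z\cap X_\xi$ for some $\xi>\eta$ with $\tau_\xi=\tau$.

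Now $x,x'\in G_\xi$, and hence
$$(\gamma x)^{-1}(\gamma x')=x^{-1}x'\in G_\xi.$$
The points $\gamma x$ and $\gamma x'$ lie in different fibres of $f$, so Lemma 6.2 gives $\gamma x\in G_\xi$. Thus $\gamma\in G_\xi$.

The points $x''$ and $\gamma x''$ also lie in different fibres, and $(\gamma x'')(x'')^{-1}=\gamma\in G_\xi$. Lemma 6.2 now gives $x''\in G_\xi$, contradicting (10).

**Step 3: $X$ is negligible.** Fix a translate $\mu'$ of $\mu$ and an integer $n\geq1$. Push $\mu'|_{P_n}$ forward to $2^\omega$ by the map $x\mapsto\Lambda_n(x)\bmod2$. The resulting finite measure has countably many atoms. Since the set of labels is universally null, the labels that are not atoms form a null set for it.

Hence, apart from a $\mu'$-null set, $\bigcup\{X_\xi:n(\xi)=n\}$ is covered by countably many of the sets $X^\tau$. By Step 2 it is $\mu'$-null. Taking the union over $n$ gives $\mu'(X)=0$.

Thus $X$ is naively Haar null and not Haar null. Together with Section 3, this proves Theorem A. ∎

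## 7. Proof of Theorem C

The centre of $G$ is a perfect Polish group. By (F2), it contains a Cantor set $C$ in which $x_1x_2^{-1}=x_3x_4^{-1}$ has no solution in four distinct points.

Fix $g\ne1$. Any two pairs of the form $(c,gc)$ in $C^2$ must share a point, and one such pair meets at most two others. Hence $|C\cap gC|\le3$.

Choose disjoint Cantor sets $C_n\subseteq C$, for $n<\omega$. Call the sets $gC_n$ *$n$-lines*. Since $C$ is central, these are all the translates of $C_n$. Four points lie on at most one line, and a line determines its index $n$. A set that meets every $n$-line in a finite set is naively Haar null, as witnessed by any atomless probability measure on $C_n$.

Call $Y\subseteq G$ *saturated* if it contains the intersection of any two distinct lines that each have at least four points in $Y$. Every $Y$ is contained in a least saturated set, which has size at most $|Y|+\aleph_0$.

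**Part 1.** We use the inductive method of Davies [Da]. We prove the following statement by induction on $|Y|$.

> Given finite sets $F(y)\subseteq\omega$ for $y\in Y$, there is a colouring $\chi:Y\to\omega$ with $\chi(y)\notin F(y)$ such that each $n$-line has only finitely many points of colour $n$.

For countable $Y$, choose $\chi$ injective. For uncountable $Y$, cover it by a continuous increasing chain of saturated sets $Y_\xi$ of smaller size, with $Y_0=\emptyset$.

A point $y\in Y_{\xi+1}\setminus Y_\xi$ lies on at most one line that has at least four points in $Y_\xi$. If there is such a line, add its index to the colours forbidden at $y$. Then colour each layer $Y_{\xi+1}\setminus Y_\xi$ by the induction hypothesis.

Consider an $n$-line with at least four coloured points, and let $\xi$ be least such that it has at least four points in $Y_{\xi+1}$. It has at most three points in $Y_\xi$, finitely many points of colour $n$ in $Y_{\xi+1}\setminus Y_\xi$, and none of colour $n$ in later layers. This completes the induction.

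For $Y=G$, the colour classes are the required naively Haar null sets.

**Part 2.** Enumerate the Cantor subsets of $G$ as $(Q_\xi)_{\xi<\mathfrak c}$. Recursively choose $x_\xi\in Q_\xi$ outside the least saturated set containing all earlier points. Then $x_\xi$ lies on at most one line containing four earlier points. Put $x_\xi$ into $X_1$ if there is such a line and it is a $0$-line. Otherwise put it into $X_0$.

For $n=0,1$, the set $X_n$ meets each $n$-line in at most four points, so it is naively Haar null. The union $X_0\cup X_1$ meets every Cantor set, so it is not null for any atomless Borel probability measure. A witness for a nonempty set must be atomless. Hence $X_0\cup X_1$ is not naively Haar null. ∎
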